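# Stable weaves and their domains of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all scaling limits of the flows obtained by composing i.i.d. non-decreasing random maps of the line with a translation invariant law. The Gaussian limits are built from a Brownian web and a common Brownian shift. For each $\alpha\in(0,2)$ there is also an infinite dimensional family of limits, each a non-crossing system of $\alpha$-stable paths. Up to drift, they are in bijection with the non-zero $\alpha$-homogeneous Lévy measures on the space of monotone maps. A random map is attracted to one of them if and only if its law is regularly varying with that limit measure. We assume no smoothness, locality or spatial mixing, and convergence holds in the space of weaves of Freeman and Swart. These results follow from a general principle: every Lévy–Khintchine triple has a canonical flow, which can be recognized from the motion of two particles.

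## 1 Introduction

The limit theory for sums of i.i.d. real random variables has two parts. Lévy found the possible limits, namely the stable laws. Doeblin and Gnedenko found the distributions that are attracted to each of them. In this article we carry out the same programme with real numbers replaced by non-decreasing maps of the line, and addition replaced by composition.

Let $F_1,F_2,\ldots$ be i.i.d. non-decreasing random maps whose law is invariant under translations of space. A particle at $x$ moves to $F_1(x)$, then to $F_2(F_1(x))$, and so on. Each particle performs a random walk, and particles never cross. Freeman and Swart [FS23] gave systems of non-crossing càdlàg paths the name *weaves*, together with a state space and a theory of weak convergence. Their theory reduces convergence to tightness and the behaviour of finitely many particles. It does not say which limits occur, or how to recognize them from one step of the dynamics.

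Earlier answers concern the diffusive regime. Convergence to coalescing Brownian motions [Arr79] was proved for smooth isotropic flows by Piterbarg [Pit98], and for small localized maps by Norris and Turner [NT15]. Khanin and Li [KL24] obtained a rate of convergence, and Chen, Li, Procaccia and Zong [CLPZ26] strengthened the topology. For heavy tails, Freeman and Swart [FS25] proved tightness, with Poisson trees as an example.

The obstacle to identifying heavy-tailed limits is uniqueness. One can write down the generator of $k$ particles, but it is non-local, it may be degenerate, and its coefficients are merely continuous away from the diagonals. Different flows can even share the same generator. We show that monotonicity and translation invariance reduce the uniqueness problem, for all $k$ at once, to the distance between two particles. In the self-similar case that one dimensional problem can be solved completely.

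### 1.1 Outline of results

Informally, a *Lévy flow* is a maximal weave whose increments are independent and stationary in time, and invariant in space. Our results are as follows.

1. Convergence of one particle implies tightness of the whole system, and all limit points are Lévy flows. Each Lévy flow has a Lévy measure $\nu$ on the space of monotone maps.
2. For every drift, covariance function and Lévy measure there is a canonical Lévy flow. Any other flow with these characteristics differs from it already in the distance between two particles. We give necessary and sufficient conditions for convergence to each canonical flow.
3. The scaling limits of i.i.d. compositions are exactly the *stable* flows. For $\alpha<2$ they are classified by their drift and their Lévy measure, which can be any non-zero $\alpha$-homogeneous one.
4. For $\alpha<2$, the domain of attraction of a stable flow is described by regular variation of a single map.
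5. A stable flow with $\alpha<2$ either moves the line rigidly, or instantly collapses it onto a locally finite set.

The proof of uniqueness runs as follows. We perturb a flow by a weak Brownian web. The perturbed semigroup preserves supermodular functions, and this sign condition bounds all second derivatives. The perturbed flow is therefore unique. It is also less correlated than the original flow, in the supermodular order, after allowing for a small common shift. Removing the perturbation gives a least correlated flow. Finally, two ordered flows coincide as soon as their two-particle motions do.

Section 2 states the results. Section 3 treats tightness and characteristics, Section 4 contains the uniqueness argument, and Section 5 completes the proofs.

## 2 Results

### 2.1 Monotone maps and Lévy flows

Let $\mathcal M$ be the set of non-decreasing right-continuous maps $F:\mathbb R\to\mathbb R$ with $F(\pm\infty)=\pm\infty$. It is a Polish space under convergence at the continuity points of the limit. We always write
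$$\xi(x)=F(x)-x,\qquad S_aF(x)=F(ax)/a\quad(a>0),$$
and we let $S_a$ act on measures by push-forward.

A measure on $\mathcal M$ is *stationary* if it is invariant under $F\mapsto F(\cdot+a)-a$ for all $a\in\mathbb R$. A *map law* is a stationary probability measure. For map laws $\mu,\lambda$ we write $\mu\lambda$ for the law of $F'\circ F$, where $F\sim\mu$ and $F'\sim\lambda$ are independent. We write $\mu^\flat$ for the law of the rigid translation $x\mapsto x+\xi(0)$, where $F\sim\mu$.

A *Lévy measure* is a stationary measure $\nu$ on $\mathcal M\setminus\{\mathrm{id}\}$ with $\int(\xi(0)^2\wedge1)\,d\nu<\infty$. We write $\nu_n\to\nu$ if $\int g\,d\nu_n\to\int g\,d\nu$ for all bounded continuous $g$ that vanish near $\mathrm{id}$. This is the metrizable convergence used to define regular variation [HL06].

Let $\Pi^\updownarrow$ be the space of bi-infinite càdlàg paths in $\overline{\mathbb R}$, with the M1 topology. As in [FS23], a *flow* is a random compact subset of $\Pi^\updownarrow$ in which any two paths are pointwise ordered, and whose paths cover space-time once their jumps are filled in. Each equivalence class of weaves contains exactly one flow. Convergence of flows means weak convergence in the Hausdorff topology. A flow $\mathcal F$ defines maps
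$$\Phi_{s,t}(x)=\sup\{\pi(t)\,;\,\pi\in\mathcal F,\ \pi(s)\le x\},\qquad s<t.$$

**Definition 2.1.1.** Let $(P_t)_{t\ge0}$ be map laws with $P_sP_t=P_{s+t}$ and $P_t\to\delta_{\rm id}$ as $t\to0$. A flow is a *Lévy flow* with semigroup $P$ if the following hold.

- At each fixed time, almost surely none of its paths jumps.
- For $t_0<\dots<t_m$, the maps $\Phi_{t_{i-1},t_i}$ are independent with laws $P_{t_i-t_{i-1}}$, and their composition is almost surely $\Phi_{t_0,t_m}$.

One example is the full Brownian web [FN06]. We denote its semigroup by $G$, so that particles under $G$ are coalescing standard Brownian motions.

Given a map law $\mu$ and $h>0$, let $(F_j)_{j\in\mathbb Z}$ be i.i.d. with law $\mu$. Let $\mathcal F(\mu,h)$ be the set of paths that take a constant value $x_j\in\overline{\mathbb R}$ on each interval $[jh,(j+1)h)$, with
$$F_j(x_{j-1}-)\le x_j\le F_j(x_{j-1})\qquad(j\in\mathbb Z).$$
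Here the points $\pm\infty$ are fixed by every map. This set is a flow (Lemma 3.2.1), and its maps $\Phi_{s,t}$ are compositions of the $F_j$.

An *array* is a sequence $(\mu_n,h_n)$ of map laws and time steps with $h_n\to0$. We say that it *converges* if the flows $\mathcal F(\mu_n,h_n)$ do. It is *regular* if the law of $\xi(0)$ under $\mu_n^{\lfloor1/h_n\rfloor}$ converges. Regularity is a classical condition on sums of i.i.d. real variables.

**Theorem 2.1.2.**

1. Each semigroup $P$ as in Definition 2.1.1 belongs to a Lévy flow, unique in law. There is a Lévy measure $\nu$ such that $P_h/h\to\nu$ as $h\to0$.
2. The flows of a regular array are tight, and all limit points are Lévy flows. The array converges to the flow of $P$ if and only if $\mu_n^{\lfloor t/h_n\rfloor}\to P_t$ for all $t$. In that case $\mu_n/h_n\to\nu$.

From now on we identify a Lévy flow with its semigroup. To *add drift* $c$ means to follow $P_t$ by the translation by $ct$.

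### 2.2 Stable flows

A Lévy flow $P$ is *$\alpha$-stable* if $\xi(0)$ is not almost surely constant under $P_1$, and each $P_t$ equals $S_{t^{-1/\alpha}}P_1$ up to a deterministic translation. For $\alpha\in(0,2)$, a Lévy measure is *$\alpha$-homogeneous* if $S_a\nu=a^{-\alpha}\nu$ for all $a>0$.

**Theorem 2.2.1.** Stable flows exist only for $\alpha\in(0,2]$.

1. Let $\alpha<2$. The Lévy measure of an $\alpha$-stable flow is non-zero and $\alpha$-homogeneous. Every such measure is the Lévy measure of an $\alpha$-stable flow, which is unique up to drift.
2. Up to drift, the $2$-stable flows are
$$B^{\sigma,\rho}_t=G_{(1-\rho)\sigma^2t}\,G^\flat_{\rho\sigma^2t},\qquad\sigma>0,\ \rho\in[0,1].$$

Now fix any map law $\mu$, and constants $a_n>0$ and $c_n\in\mathbb R$. Let $\mu_n$ be the law of $x\mapsto(F(a_nx)-c_n)/a_n$, where $F\sim\mu$, and put $\mathcal F_n=\mathcal F(\mu_n,1/n)$. In law, this is the original system viewed from a moving frame, with time scaled by $n$ and space by $a_n$.

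**Theorem 2.2.2.**

1. Suppose that $\mu_n^n$ converges to a law under which $\xi(0)$ is not almost surely constant. Then $\mathcal F_n$ converges to a stable flow. Every stable flow arises in this way.
2. Let $P$ be $\alpha$-stable with $\alpha<2$ and Lévy measure $\nu$. There exist $c_n$ such that $\mathcal F_n$ converges to $P$ if and only if
$$n\,S_{a_n}\mu\to\nu .$$
3. The flows $\mathcal F_n$ converge to $B^{\sigma,\rho}$ if and only if both of the following hold.
   - The law of $\xi(0)$ under $\mu_n^n$ converges to $N(0,\sigma^2)$.
   - For all $t,d>0$, the law of $F(d)-F(0)$ under $\mu_n^{\lfloor nt\rfloor}$ converges to the time $t$ law of a Brownian motion with variance $2(1-\rho)\sigma^2$, started at $d$ and absorbed at $0$.

The new flows share a basic feature of the Brownian web. This is so even when all of their jumps are homeomorphisms.

**Theorem 2.2.3.** Let $P$ be $\alpha$-stable with $\alpha<2$, and suppose that its Lévy measure is not concentrated on translations. Then any two particles coalesce almost surely. For $t>0$ the map $\Phi_{0,t}$ is almost surely a step function. Its mean number of steps per unit length is $ct^{-1/\alpha}$, for some $c\in(0,\infty)$.

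### 2.3 Characteristics and canonical flows

Fix an odd function $\chi\in C_b^\infty(\mathbb R)$ with $\chi(y)=y$ for $|y|\le1$. A *triple* $\mathfrak c=(\beta,b,\nu)$ consists of a real number $\beta$, a Lévy measure $\nu$, and a function $b=b_0+\sigma_0^2\mathbb 1_{\{0\}}$, where $b_0$ is real, continuous and positive definite.

**Definition 2.3.1.** An array *has characteristics* $\mathfrak c$ if the following hold.

- **(C1)** $h_n^{-1}E_{\mu_n}[\chi(\xi(0))]\to\beta$.
- **(C2)** $\mu_n/h_n\to\nu$.
- **(C3)** $h_n^{-1}E_{\mu_n}[\chi(\xi(0))\chi(\xi(x))]\to b(x)+\int\chi(\xi(0))\chi(\xi(x))\,d\nu$, both at $x=0$ and locally uniformly in $x\neq0$.

A Lévy flow $P$ has characteristics $\mathfrak c$ if every array $(P_{h_n},h_n)$ does. We write $\mathfrak c_m\to\mathfrak c$ if the right hand sides above converge in the same senses.

For $f:\mathbb R^k\to\mathbb R$ put $\mu f(x)=E_\mu[f(F(x_1),\dots,F(x_k))]$. Recall that $f$ is *supermodular* if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$. We write $\mu\le_{\rm sm}\lambda$ if $\mu f\le\lambda f$ for all $k$ and all bounded continuous supermodular $f$. Informally, particles are more positively correlated under $\lambda$. The *distance laws* of $\mu$ are the laws of $F(d)-F(0)$, for $d>0$.

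**Theorem 2.3.2.** Let $\mathfrak c=(\beta,b,\nu)$ be any triple, and put $\mathfrak c_v=(\beta,b+v\mathbb 1_{\{0\}},\nu)$.

1. For $v>0$, exactly one Lévy flow has characteristics $\mathfrak c_v$. As $v\to0$ these flows converge to a Lévy flow $P^{\mathfrak c}$ with characteristics $\mathfrak c$. We call it the *canonical flow*.
2. If $Q$ has characteristics $\mathfrak c$, then $P^{\mathfrak c}_t\le_{\rm sm}Q_t$ for all $t$. If also $Q_t$ and $P_t^{\mathfrak c}$ have the same distance laws for all $t$, then $Q=P^{\mathfrak c}$.
3. The canonical flow is the only Lévy flow with characteristics $\mathfrak c$ in each of the following cases:
   - (a) $b(x)<b(0)$ for all $x\ne0$;
   - (b) $b$ is constant and $\nu$ is $\alpha$-homogeneous for some $\alpha\in(0,2)$.

**Theorem 2.3.3.** Let $\mathfrak c=(\beta,b,\nu)$ be any triple.

1. An array converges to $P^{\mathfrak c}$ if and only if the following hold:
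   - (i) the law of $\xi(0)$ under $\mu_n^{\lfloor1/h_n\rfloor}$ converges to its law under $P_1^{\mathfrak c}$;
   - (ii) $\mu_n/h_n\to\nu$;
   - (iii) for all $t$, the distance laws of $\mu_n^{\lfloor t/h_n\rfloor}$ converge to those of $P^{\mathfrak c}_t$.
2. Suppose that only one Lévy flow has characteristics $\mathfrak c$. Then every array with characteristics $\mathfrak c$ converges to it. So does every sequence of Lévy flows whose characteristics converge to $\mathfrak c$.

### 2.4 Discussion

#### 2.4.1 Examples and limitations

If $\lambda$ is a stationary measure with $0<\int|\xi(0)|^\alpha d\lambda<\infty$, then
$$\nu=\int_0^\infty S_{1/r}\lambda\;r^{-1-\alpha}\,dr,$$
with any mass at $\mathrm{id}$ discarded, is an $\alpha$-homogeneous Lévy measure. Thus jumps of any integrable shape generate a stable flow. Periodic and other delocalized shapes are allowed too.

For instance, let an event $(c,r)$ send $[c-r,c+r)$ to $c$ and fix all other points. Let events occur at rate $\mathbb 1_{\{r>\epsilon\}}r^{-2-\alpha}\,dr\,dc$. This gives a heavy-tailed Poisson tree, a kind of model for which [FS25] proves tightness. As $\epsilon\to0$ its characteristics converge to a triple $(0,0,\nu)$ with $\nu$ homogeneous. By Theorems 2.3.2 and 2.3.3, its flow converges to the corresponding stable flow.

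Some condition is needed in part 3 of Theorem 2.3.2. Take $\nu=0$, $\beta=0$ and $b(x)=\sum_{j\ge1}j^{-3/2}\cos(2\pi jx)$. Then $\gamma=b(0)-b$ is of order $\operatorname{dist}(x,\mathbb Z)^{1/2}$. The cosine array in Lemma 3.3.4 yields a flow in which particles at distance $1$ stay at distance $1$. Under $\mathfrak c_v$, the distance is a time-changed Brownian motion with speed measure $dx/(\gamma+v)$. Since $1/\gamma$ is locally integrable, the distance in the canonical flow leaves $1$ immediately.

We do not classify Lévy flows that are not stable. Also, for $\alpha=2$ our necessary and sufficient condition involves the motion of two particles. In that case (C1)–(C3) give a sufficient condition on a single map.

#### 2.4.2 Related work

Flows of smooth maps with jumps go back to Fujiwara and Kunita [FK85]. Harris [Har84] constructed coalescing Brownian flows under regularity and non-degeneracy conditions on $b$. Le Jan and Raimond [LR04] construct flows once all $k$-particle semigroups are given. The stable web of [MRV19] has crossing paths and is not a weave.

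Non-smooth monotone flows with jumps have been studied through duality with coalescents [BL05] and through pathwise uniqueness [LM11, DL12]. For a homogeneous $\nu$ that is not concentrated on translations, $\int((\xi(d)-\xi(0))^2\wedge1)\,d\nu$ is at least of order $d^{2-\alpha}$ as $d\to0$. When $\alpha>1$, this violates the usual Yamada–Watanabe bound of order $d$.

Several of our tools are borrowed.

- The tightness argument of Section 3.2 adapts that of [FS25] to discrete time.
- Comparison of Markov processes through the signs of mixed derivatives is classical, see for example [HP91]. Shamov [Sha10] used a Slepian comparison for Harris flows.
- Lemma 4.1.2 uses a device from Newman's work on associated variables [New80].
- Lemma 4.2.1 is a commutator argument in the spirit of [DPL89].
- The distance process of a stable flow is treated by Lamperti's transformation [Lam72].

## 3 Preliminaries

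Throughout, $W_k=\{x\in\mathbb R^k\,;\,x_1<\dots<x_k\}$. For an array we put $L_nf=(\mu_nf-f)/h_n$. Constants $C$ may change from line to line.

### 3.1 On stationary maps

The sets $\{\sup_{|x|\le R}|\xi(x)|<\epsilon\}$ form a neighbourhood base at $\mathrm{id}$. By monotonicity, the complement of such a set is covered by finitely many sets $\{|\xi(x_j)|\ge\epsilon/2\}$. Hence a Lévy measure is finite away from $\mathrm{id}$, and it vanishes if $\xi(0)=0$ almost everywhere. It is determined by the integrals $\int f(F(x))\,d\nu$, where $x\in W_k$ and $f\in C_b^\infty$ vanishes near $x$.

By Fubini's theorem, a map law or Lévy measure gives no mass to maps that are discontinuous at a given point $x$. So, for almost every $F$, we have $F_n(x_n)\to F(x)$ whenever $F_n\to F$ and $x_n\to x$. We use three consequences freely.

- The function $\mu f$ is continuous for bounded continuous $f$, and $(\mu,\lambda)\mapsto\mu\lambda$ is weakly continuous.
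- If $\nu_n\to\nu$ and $r$ is bounded, continuous and zero near the origin, then $\int r(\xi(x_1),\dots,\xi(x_k))\,d\nu_n$ converges locally uniformly in $x$ to the same integral against $\nu$.
- The map $x\mapsto\chi(\xi(x))$ is continuous into $L^2(\nu)$, since it is almost everywhere continuous with constant norm.

For a map law $\mu$ and $x<y$, stationarity gives
$$E_\mu[F(y)-F(x)]=\int\mu(z-y<F(0)\le z-x)\,dz=y-x.\tag{3.1}$$
No moment assumption is needed. In particular $\mu f$ is Lipschitz whenever $f$ is, with a constant that does not depend on $\mu$.

**Lemma 3.1.1.** For a regular array the following hold.

1. $\|L_nf\|_\infty\le C\|f\|_{C^2}$ for all $f\in C_b^2(\mathbb R^k)$.
2. The probability that a given particle moves by at least $\epsilon$ within $N$ steps is at most $C_\epsilon Nh_n$.
3. The laws $\mu_n^{\lfloor t/h_n\rfloor}$ are tight. Every subsequence of $\mu_n/h_n$ has a further subsequence that converges to a Lévy measure.

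*Proof.* The classical conditions for convergence of i.i.d. triangular arrays [Kal02, Chapter 15] give
$$|E_{\mu_n}\chi(\xi(0))|+E_{\mu_n}[\xi(0)^2\wedge1]\le Ch_n,\qquad\lim_{R\to\infty}\sup_nh_n^{-1}\mu_n(|\xi(0)|>R)=0.\tag{3.2}$$
Part 1 follows by Taylor expansion and stationarity. Part 2 follows from part 1 by optional stopping, applied to a smooth $f\ge0$ with $f(0)=0$ and $f=1$ outside $(-\epsilon,\epsilon)$.

If $R_j\to\infty$, then the set $\{|\xi(\pm2R_j)|\le R_j\text{ for all }j\}$ is relatively compact in $\mathcal M$. By stationarity, tightness in $\mathcal M$ therefore follows from tightness of $\xi(0)$. This applies to $\mu_n^{\lfloor t/h_n\rfloor}$. By (3.2) it also applies to $\mu_n/h_n$ outside any neighbourhood of $\mathrm{id}$, where these measures have bounded mass. A diagonal argument gives a limit. The limit is stationary, and it is a Lévy measure by (3.2). ∎

### 3.2 On tightness

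We use four facts from [FS23], with the numbering of the first arXiv version.

- **(F1)** A flow contains every bi-infinite path that crosses none of its paths (Theorem 2.4.3).
- **(F2)** Weak limits of flows are flows (Theorem 2.4.5).
- **(F3)** Fix a metric on $\overline{\mathbb R}$. Let $p_n(R,\epsilon,\delta)$ be the probability that some path in $\mathcal F_n$ takes three successive values, within time $\delta$ of each other and inside $[-R,R]$, of which the second lies at distance at least $\epsilon$ from the interval spanned by the other two. Then $(\mathcal F_n)$ is tight if $\lim_{\delta\to0}\limsup_np_n=0$ for all $R,\epsilon$ (Proposition A.2.1).
- **(F4)** If $\pi_n\to\pi$ and $\pi$ is continuous at $t$, then $\pi_n(t)\to\pi(t)$ (Lemma A.2.3).

**Lemma 3.2.1.** The set $\mathcal F(\mu,h)$ is almost surely a flow.

*Proof.* The admissible sequences form a closed subset of $\overline{\mathbb R}^{\mathbb Z}$, so the set of paths is compact. Any value at any time can be continued forwards and backwards, so the paths cover space-time.

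If $x_{j-1}<y_{j-1}$, then $x_j\le y_j$. Hence two paths can only cross after meeting, with $x_{j-1}<y_{j-1}$ and $x_j=y_j$. Their common value is then $F_j(q)$ for some rational $q$. By independence, almost surely none of the countably many trajectories from the points $F_j(q)$ ever visits a discontinuity of the next map. So paths that meet stay together. ∎

**Lemma 3.2.2.** Let $\mathcal F_n\to\mathcal F$ be deterministic flows.

1. If no path of $\mathcal F$ jumps at $s$ or $t$, then $\Phi^n_{s,t}\to\Phi_{s,t}$ at the continuity points of the limit.
2. If $\Phi_{s,t}\in\mathcal M$ for all rational $s<t$, then
$$\mathcal F=\{\pi\in\Pi^\updownarrow\,;\,\Phi_{s,t}(\pi(s)-)\le\pi(t)\le\Phi_{s,t}(\pi(s))\text{ for all rational }s<t\}.$$

*Proof.* By compactness and (F4), for $x<x'$ we have
$$\limsup_n\Phi^n_{s,t}(x)\le\Phi_{s,t}(x)\le\liminf_n\Phi^n_{s,t}(x').$$
This proves part 1.

Paths of $\mathcal F$ satisfy the inequalities in part 2 because they are ordered. Two paths that satisfy these inequalities cannot be strictly ordered in opposite ways at two rational times. By right continuity they do not cross, so (F1) gives the reverse inclusion. ∎

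**Proof of Theorem 2.1.2, apart from the statements about $\nu$.** Consider a regular array and a bounded open interval $I$. Suppose that some path passes from one side of $I$ to the other during a window of $N$ steps. Start a particle at the midpoint of $I$ at the beginning of the window. It cannot be crossed, so it has left $I$ by the time the passage is complete. By Lemma 3.1.1 this has probability at most $C_INh_n$.

Now suppose that a path passes over $I$ and then back again within the window. When the first particle leaves $I$, start a second one at the midpoint. The second particle must also leave $I$ within the window. By the strong Markov property, this has probability at most $(C_INh_n)^2$.

The event in (F3) forces a double passage over one of finitely many intervals, which depend only on $\epsilon$. This happens in one of $O(R/\delta)$ windows, each of duration $O(\delta)$. So $\limsup_np_n\le C\delta$, and the flows are tight.

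Let $\mathcal F$ be a limit point. It is a flow by (F2), and we may assume almost sure convergence. If a path of $\mathcal F$ jumps at time $t$, then for some rational interval $I$ and every $\delta>0$, eventually some approximating path passes over $I$ during $(t-\delta,t+\delta)$. By the single passage bound and Fatou's lemma, this has probability zero.

Lemma 3.2.2 now gives $\Phi^n_{s,t}\to\Phi_{s,t}$, and the limit lies in $\mathcal M$ by Lemma 3.1.1. Independence passes to the limit. So does the composition rule, because $\Phi_{s,t}$ is almost surely continuous at any independent point. Since $\mu_n\to\delta_{\rm id}$, the law of $\Phi_{s,t}$ is the limit $P_{t-s}$ of $\mu_n^{\lfloor(t-s)/h_n\rfloor}$. Part 2 of Lemma 3.1.1 gives $P_t\to\delta_{\rm id}$. Thus $\mathcal F$ is a Lévy flow.

By Lemma 3.2.2, a Lévy flow is determined by countably many of its maps, measurably so by the Lusin–Souslin theorem. Its law is therefore determined by its semigroup. This proves the convergence criterion. Applying the criterion to the array $(P_{1/n},1/n)$ proves existence. ∎

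### 3.3 On characteristics

For a triple $\mathfrak c$ and $x\in W_k$, define
$$Lf(x)=\beta\sum_i\partial_if(x)+\frac12\sum_{i,j}b(x_i-x_j)\partial_{ij}f(x)+\int\Big[f(F(x))-f(x)-\sum_i\chi(\xi(x_i))\partial_if(x)\Big]d\nu,$$
where $F$ acts coordinatewise.

**Lemma 3.3.1.** An array has characteristics $\mathfrak c$ if and only if $L_nf\to Lf$ locally uniformly on $W_k$, for all $k$ and all $f\in C_b^\infty(\mathbb R^k)$. In that case the array is regular and $Lf$ is continuous on $W_k$. Moreover, $L_nu(x)\to Lu(x)$ for every bounded continuous $u$ that has a second order Taylor expansion at $x\in W_k$.

*Proof.* Either condition contains the classical criterion for regularity. Assume (C1)–(C3), let $x^n\to x\in W_k$, and expand
$$f(x^n+\zeta)-f(x^n)=\sum_i\chi(\zeta_i)\partial_if(x^n)+\frac12\sum_{i,j}\chi(\zeta_i)\chi(\zeta_j)\partial_{ij}f(x^n)+r_n(\zeta).$$
Insert $\zeta_i=\xi(x_i^n)$ and integrate against $\mu_n/h_n$. The first two terms converge by (C1) and (C3). The remainder is bounded, and is $o(|\zeta|^2)$ uniformly in $n$. By (3.2), its part near $\zeta=0$ is uniformly small, and the rest converges by (C2). Hence $L_nf(x^n)\to Lf(x)$. This gives locally uniform convergence and continuity of $Lf$. The same argument with $x^n=x$ applies to $u$.

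Conversely, test functions that vanish near $x$ identify every limit point of $\mu_n/h_n$ as $\nu$, which gives (C2). The functions $\chi$ and $\chi^2$ give (C1), and (C3) at $0$. For $x>0$ use $f_x(y)=\chi(y_1)\chi(y_2-x)$ at the point $(0,x)$. The convergence is locally uniform by Lemma 3.1.1, since $x\mapsto f_x$ is continuous into $C_b^2$. The case $x<0$ follows by stationarity. ∎

**Lemma 3.3.2.** Let a regular array converge to $P$. Then there is a Lévy measure $\nu$ with $\mu_n/h_n\to\nu$ and $P_h/h\to\nu$. If the array has characteristics $\mathfrak c$, then so does $P$.

*Proof.* Let $f\in C_b^\infty$, and suppose that $L_nf$ converges locally uniformly on an open set $O$ to a continuous function $g$. We have
$$\mu_n^mf-f=h_n\sum_{j<m}\mu_n^jL_nf.$$
Take $m=\lfloor t/h_n\rfloor$ and use Lemma 3.1.1. For $x$ in a compact subset of $O$ and small $\delta$, we obtain
$$|t^{-1}(P_tf-f)(x)-g(x)|\le\sup_{|y-x|\le\delta}|g(y)-g(x)|+C_\delta t.$$
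So $t^{-1}(P_tf-f)\to g$ locally uniformly on $O$. With Lemma 3.3.1, this proves the last claim.

Now pass to a subsequence along which $\mu_n/h_n\to\nu$. Applying the above to functions $f$ that vanish near $x$ shows that every limit point of $P_h/h$ equals $\nu$. Thus $\nu$ does not depend on the subsequence. ∎

This completes the proof of Theorem 2.1.2, because each Lévy flow is the limit of its own array.

**Lemma 3.3.3.**

1. If $(\mu_n,h_n)$ and $(\mu_n',h_n)$ have characteristics $\mathfrak c$ and $\mathfrak c'$, then $(\mu_n\mu'_n,h_n)$ has characteristics $\mathfrak c+\mathfrak c'$.
2. Lévy flows with characteristics $\mathfrak c_m\to\mathfrak c$ are tight, and their limit points are Lévy flows with characteristics $\mathfrak c$.
3. Suppose that a regular array satisfies (C2), and that the limit of its one-particle motion has no Gaussian part. Then it has characteristics $(\beta,0,\nu)$ for some $\beta$. In particular, so does a Lévy flow with Lévy measure $\nu$ whose one-particle motion has no Gaussian part.

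*Proof.* For part 1, the discrete generator of the product is $L_nf+\mu_nL_n'f$. The functions $L_n'f$ are uniformly bounded and converge locally uniformly, while $\mu_n\to\delta_{\rm id}$. Now apply Lemma 3.3.1.

For part 2, call the flows $P^m$. Choose $h_m\to0$ so fast that $(P^m_{h_m},h_m)$ has characteristics $\mathfrak c$, and the Prokhorov distance between its $m$-th flow and $P^m$ tends to zero. Then apply Theorem 2.1.2 and Lemma 3.3.2.

For part 3, the classical criterion gives (C1), and also
$$\lim_{\delta\to0}\limsup_nh_n^{-1}E_{\mu_n}[\xi(0)^2;|\xi(0)|\le\delta]=0.$$
So small displacements do not contribute to (C3), and the others converge by (C2). ∎

**Lemma 3.3.4.** For every triple there is a Lévy flow with these characteristics.

*Proof.* By Lemmas 3.3.2 and 3.3.3, we may treat the components separately. Deterministic translations supply any drift, and $G$ supplies $\sigma_0^2\mathbb 1_{\{0\}}$.

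For $b_0\neq0$, use the maps
$$x\mapsto x+s\cos(\Lambda x+\Theta),\qquad s=\sqrt{2b_0(0)h}.$$
Here $\Theta$ is uniform on $[0,2\pi]$. The independent variable $\Lambda$ has the normalized spectral law of $b_0$, and is replaced by $0$ if $s|\Lambda|>1$. These maps are non-decreasing and stationary. As $h\to0$ they have characteristics $(0,b_0,0)$.

For $\nu$, let $F^\epsilon$ be the pointwise median of $F-\epsilon$, $\mathrm{id}$ and $F+\epsilon$. Let $\nu^\epsilon$ be the image of $\nu$ under $F\mapsto F^\epsilon$, with any mass at $\mathrm{id}$ discarded. The maps that move some point of a given bounded interval have finite $\nu^\epsilon$-measure. Take a Poisson process $(F_j)$ with intensity $h\nu^\epsilon$, and let $\mu$ be the law of $F^+\circ F^-$, where
$$F^+=\mathrm{id}\vee\sup_jF_j,\qquad F^-=\mathrm{id}\wedge\inf_jF_j.$$
This is a map law.

Fix $x\in\mathbb R^k$. Outside an event of probability $O(h^2)$, uniformly in $x$, one of two things happens. Either no $F_j$ moves any $x_i$, or exactly one does, say $F_1$, and no other moves any point $x_i\wedge F_1(x_i)$. Every non-decreasing $F$ satisfies $F=(F\vee\mathrm{id})\circ(F\wedge\mathrm{id})$. So in the second case $F^+\circ F^-$ agrees with $F_1$ at each $x_i$. Hence
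$$h^{-1}(\mu f-f)\to\int[f(F(\cdot))-f]\,d\nu^\epsilon$$
uniformly. After adjusting the drift, we obtain a flow with characteristics $(0,0,\nu^\epsilon)$. Dominated convergence gives $(0,0,\nu^\epsilon)\to(0,0,\nu)$ as $\epsilon\to0$. Part 2 of Lemma 3.3.3 completes the proof. ∎

## 4 Uniqueness

### 4.1 The supermodular order

Let $\mathcal T_k$ be the set of products $f(x)=\prod_{i\le k}g_i(x_i)$, where each $g_i\in C_b^\infty$ is non-decreasing with values in $[0,1]$. These functions are supermodular, and they determine probability laws on $\mathbb R^k$. Thus $\le_{\rm sm}$ is a partial order. It is preserved by weak limits, and ordered laws have the same one-particle law.

**Lemma 4.1.1.** For map laws, the following hold.

1. If $f$ is supermodular, then so is $\mu f$.
2. If $\mu\le_{\rm sm}\mu'$ and $\lambda\le_{\rm sm}\lambda'$, then $\mu\lambda\le_{\rm sm}\mu'\lambda'$.
3. We have $\mu\le_{\rm sm}\mu^\flat$ and $\mu^\flat\lambda=\lambda\mu^\flat$.

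*Proof.* Non-decreasing maps commute with $\vee$ and $\wedge$, which gives part 1. Part 2 then follows from $\mu\lambda f\le\mu\lambda'f\le\mu'\lambda'f$.

Lorentz's inequality [Tch80] states that if $\zeta_1,\dots,\zeta_k$ are identically distributed and $g$ is bounded, continuous and supermodular, then
$$Eg(\zeta_1,\dots,\zeta_k)\le Eg(\zeta_1,\dots,\zeta_1).$$
Apply it with $g=f(x+\cdot)$ and $\zeta_i=\xi(x_i)$ to get $\mu\le_{\rm sm}\mu^\flat$. Translations commute with $\lambda$ by stationarity. ∎

**Lemma 4.1.2.** If $\mu\le_{\rm sm}\lambda$ and their distance laws agree, then $\mu=\lambda$.

*Proof.* For $x_1<x_2$ and $c\in\mathbb R$,
$$E_\mu(F(x_2)-F(x_1)-c)^+=\int\mu\big(F(x_1)\le z,\ F(x_2)>z+c\big)\,dz.$$
The left hand side is finite by (3.1), and is the same for $\lambda$. By the ordering, the integrand for $\mu$ is at least the integrand for $\lambda$. So the integrands agree for almost every $(z,c)$, and the two-particle laws agree.

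Now let $f=\prod_ig_i\in\mathcal T_k$ and $q(x)=\sum_{i<j}g_i(x_i)g_j(x_j)$. Both $f$ and $q-f$ have non-negative mixed derivatives, so both are supermodular. Since $\mu q=\lambda q$, we obtain $\mu f\le\lambda f$ and $-\mu f\le-\lambda f$. ∎

### 4.2 Uniqueness from regularity

Call a Lévy flow $P$ *smooth* if, for all $k$ and $f\in\mathcal T_k$, the distributional second derivatives of $P_tf$ are bounded on compact subsets of $W_k$, uniformly in $t$.

**Lemma 4.2.1.** If a smooth Lévy flow $P$ has characteristics $\mathfrak c$, then no other Lévy flow does.

*Proof.* Let $Q$ have characteristics $\mathfrak c$. We show by induction on $k$ that the $k$-particle laws of $P$ and $Q$ agree. For $k=1$, both are Lévy processes with the same characteristics.

Let $f\in\mathcal T_k$ and $u_t=P_tf$. By (3.1) and Lemma 3.1.1, $u$ is Lipschitz in $(t,x)$. By Rademacher's theorem, $u_t$ has a second order Taylor expansion at almost every $x\in W_k$. Lemma 3.3.1 then gives $\partial_tu=Lu$ almost everywhere.

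Write $L_y$ for the translation invariant operator obtained by freezing the coefficients of $L$ at $y$. Let $K\subset W_k$ be compact. We claim that
$$|L_yu_t(x)-L_{y'}u_t(x)|\to0\quad\text{as }|y-y'|\to0,\tag{4.1}$$
uniformly over $t$, over $y,y'\in K$, and over almost every $x\in K$.

For the second order term, this holds because $b$ is continuous away from $0$. For the integral term, put
$$r(\zeta)=u_t(x+\zeta)-u_t(x)-\sum_i\chi(\zeta_i)\partial_iu_t(x).$$
Smoothness and the Lipschitz bound give
$$|r(\zeta)-r(\zeta')|\le C\min\big\{|\zeta-\zeta'|,\ (|\zeta|^2+|\zeta'|^2)\wedge1\big\},$$
with $C$ independent of $t$ and $x$. Insert $\zeta_i=\xi(y_i)$ and $\zeta'_i=\xi(y_i')$, and let $y,y'$ tend to a common limit. The right hand side tends to $0$, $\nu$-almost everywhere. It is dominated by
$$C\sum_i\big(\xi(y_i)^2\wedge1+\xi(y_i')^2\wedge1\big),$$
which converges almost everywhere and has constant integral. Generalized dominated convergence, together with compactness of $K$, proves (4.1).

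Let $\varphi_\epsilon$ be a smooth probability density supported on $[0,\epsilon]\times\{|z|\le\epsilon\}$, and put
$$u^\epsilon_t(x)=\iint u_{t+s}(x+z)\,\varphi_\epsilon(s,z)\,ds\,dz.$$
Then
$$(\partial_t-L)u^\epsilon_t(x)=\iint\big[(L_{x+z}-L_x)u_{t+s}\big](x+z)\,\varphi_\epsilon(s,z)\,ds\,dz.$$
By (4.1), this tends to zero uniformly for $x$ in compact subsets of $W_k$.

Let $Y$ be the $k$-particle motion of $Q$ from $x\in W_k$. It is a Feller process, so it is strong Markov and quasi-left-continuous. Let $\tau$ be its exit time from an open set $U\ni x$ with compact closure in $W_k$. By Lemma 3.3.1, Dynkin's formula with operator $L$ holds up to time $\tau$. Apply it to $u^\epsilon_{t-s}(Y_s)$ and let $\epsilon\to0$, to get
$$u_t(x)=E\,u_{t-t\wedge\tau}(Y_{t\wedge\tau}).$$

Let $U$ increase to $W_k$. By quasi-left-continuity, the identity persists with $\tau$ replaced by the limit of the exit times. If this limit is finite, then two coordinates of $Y_\tau$ coincide. At such points $u_s=Q_sf$, by the induction hypothesis. The strong Markov property now gives $u_t(x)=Q_tf(x)$. ∎

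### 4.3 Adding a Brownian web

The next lemma is the central estimate.

**Lemma 4.3.1.** Let $P$ have characteristics $\mathfrak c$, and let $v>0$. There is a smooth Lévy flow $P^v$ with characteristics $\mathfrak c_v$ such that
$$P_t^v\le_{\rm sm}P_tG^\flat_{vt}\qquad\text{and}\qquad P_t^v\le_{\rm sm}P^\flat_tG_{vt}.\tag{4.2}$$

*Proof.* The array $(P_{1/n}G_{v/n},1/n)$ has characteristics $\mathfrak c_v$. Let $P^v$ be a limit point. In the product $(P_{1/n}G_{v/n})^m$, replace either every $G$ or every $P$ by its rigid version. By Lemma 4.1.1 the product increases, and the rigid factors can be collected together. Passing to the limit gives (4.2).

Fix $f\in\mathcal T_k$ and put $u=P_t^vf$. Constants below do not depend on $t$. Let $T=\sum_i\partial_i$. By stationarity, $Tu=P_t^v(Tf)$ and $T^2u=P^v_t(T^2f)$. Together with (3.1) and supermodularity of $u$, this gives
$$|\partial_iTu|\le C,\qquad|T^2u|\le C,\qquad\partial_{ij}u\ge0\quad(i\ne j),\tag{4.3}$$
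in the sense of distributions.

By Lemma 3.1.1, $\|P_h^vu-u\|_\infty\le\|P_h^vf-f\|_\infty\le Ch$. Since $P_h^\flat$ commutes with all map laws, we also have
$$\|P_h^\flat G_{vh}u-G_{vh}u\|_\infty\le\|P_h^\flat f-f\|_\infty\le Ch.$$
The second inequality in (4.2) now yields
$$G_{vh}u\ \ge\ P_h^\flat G_{vh}u-Ch\ \ge\ P_h^vu-Ch\ \ge\ u-Ch .$$
On compact subsets of $W_k$, the operator $G_{vh}$ differs from the heat semigroup at time $vh$ by $o(h)$. Divide by $h$, integrate against a non-negative test function, and let $h\to0$. This gives $\Delta u\ge-C/v$ on $W_k$.

But $\Delta u=T^2u-\sum_{i\ne j}\partial_{ij}u$. By (4.3), each mixed derivative is therefore a function with values in $[0,C+C/v]$. Finally,
$$\partial_{ii}u=\partial_iTu-\sum_{j\ne i}\partial_{ij}u\tag{4.4}$$
is bounded too. Hence $P^v$ is smooth. ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem 2.3.2

**Parts 1 and 2.** By Lemma 3.3.4, some Lévy flow $Q$ has characteristics $\mathfrak c$. By Lemmas 4.3.1 and 4.2.1, exactly one Lévy flow $P^v$ has characteristics $\mathfrak c_v$. In particular $P^v$ does not depend on the choice of $Q$. So (4.2) gives $P_t^v\le_{\rm sm}Q_tG^\flat_{vt}$ for *every* such $Q$.

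By Lemma 3.3.3, the flows $P^v$ have limit points as $v\to0$, all with characteristics $\mathfrak c$. Each limit point $P^0$ satisfies $P_t^0\le_{\rm sm}Q_t$ for every $Q$ as above. Any two limit points therefore lie below each other, and so coincide. This defines $P^{\mathfrak c}$. The last claim of part 2 is Lemma 4.1.2.

**Part 3(a).** By Lemma 4.2.1, it suffices to show that $P^{\mathfrak c}$ is smooth. Let $u=P_t^vf$, with $f\in\mathcal T_k$ and $v\le1$. The construction of $P^v$ gives $\|P^v_hu-u\|_\infty\le Ch$ uniformly in $v$ and $t$. Let $L^v$ be the operator of $\mathfrak c_v$. Since $P^v$ is smooth, Lemma 3.3.1 gives $|L^vu|\le C$ almost everywhere on $W_k$.

Let $P'$ be a flow with characteristics $(\beta,0,\nu)$ and operator $L'$. Then $P'_hu\le(P'_h)^\flat u\le u+Ch$, so $L'u\le C$ almost everywhere. Subtracting gives
$$-C\le2(L^v-L')u=(b(0)+v)T^2u-\sum_{i\ne j}\big(b(0)+v-b(x_i-x_j)\big)\partial_{ij}u.$$
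On a compact subset of $W_k$, the coefficients $b(0)-b(x_i-x_j)$ are bounded below by a positive constant. By (4.3) and (4.4), all second derivatives of $u$ are bounded there, uniformly in $v$ and $t$. These bounds pass to the limit as $v\to0$.

**Part 3(b).** Let $Q$ have characteristics $\mathfrak c$, and let $D$ be the distance between two of its particles. It is a Feller process on $[0,\infty)$, absorbed at $0$. By part 2, it suffices to show that $\nu$ determines the law of $D$.

Apply $L$ to $g(x_2-x_1)$, with $g\in C_b^\infty$. The drift and the constant covariance cancel. So, on $(0,\infty)$, the process $D$ solves the martingale problem for
$$\mathcal Ag(d)=\int\Big[g(F(d)-F(0))-g(d)-\big(\chi(\xi(d))-\chi(\xi(0))\big)g'(d)\Big]d\nu.$$

Change variables from $F$ to $S_dF$, and use homogeneity. The function $\psi(y)=\chi(dy)-d\chi(y)$ is bounded and vanishes near $0$. By stationarity, $\int[\psi(\xi(1))-\psi(\xi(0))]\,d\nu=0$. Writing $J=F(1)-F(0)$ and $\kappa=\chi(\xi(1))-\chi(\xi(0))$, we obtain
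$$\mathcal Ag(d)=d^{-\alpha}\int\big[g(dJ)-g(d)-\kappa\,d\,g'(d)\big]\,d\nu.$$

We have $\int((J-1)^2\wedge1)\,d\nu<\infty$. Also $\kappa=J-1$ outside a set of finite $\nu$-measure. The last integral is therefore the generator of the process $d\,e^{\eta}$, where $\eta$ is a Lévy process determined by $\nu$. The jump measure of $\eta$ is the image of $\nu$ under $\log J$, and it is sent to $-\infty$ at rate $\nu(J=0)$.

The martingale problem for $\eta$ is well posed. It remains so when stopped on leaving an interval [EK86, Theorem 4.6.1]. Until $D$ leaves $(1/R,R)$, the factor $D^{-\alpha}$ is bounded above and below, and can be removed by a time change [EK86, Section 6.1]. So the law of $D$ is determined up to this exit time. Letting $R\to\infty$ and using quasi-left-continuity, we find that
$$D_t=d\,e^{\eta_{A(t)}},\qquad A(t)=\inf\Big\{s\,;\,d^\alpha\int_0^se^{\alpha\eta_r}\,dr>t\Big\},\tag{5.1}$$
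in law, with $D_t=0$ when $A(t)=\infty$. This law depends only on $\nu$. ∎

### 5.2 Proof of Theorem 2.3.3

**Part 1.** Necessity follows from Lemma 3.2.2 and Theorem 2.1.2.

Conversely, assume (i)–(iii). The array is regular, so it has limit points. Let $Q$ be one. It has the same one-particle law and distance laws as $P^{\mathfrak c}$, and its Lévy measure is $\nu$. In particular it satisfies (C1) and (C2). To check (C3), write
$$2\chi(\zeta_1)\chi(\zeta_2)=\chi(\zeta_1)^2+\chi(\zeta_2)^2-\chi(\zeta_2-\zeta_1)^2+r(\zeta),$$
where $r$ is bounded, continuous and zero near the origin. Insert $\zeta=(\xi(0),\xi(x))$. The first three terms on the right have the same expectation under $Q_h$ and $P_h^{\mathfrak c}$. After division by $h$, the expectation of the last term has the same locally uniform limit for both flows, by (C2).

So $Q$ has characteristics $\mathfrak c$, and Theorem 2.3.2 gives $Q=P^{\mathfrak c}$.

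**Part 2.** This follows from Theorem 2.1.2 and Lemmas 3.3.2 and 3.3.3. ∎

### 5.3 Proof of Theorem 2.2.1

The one-particle motion of an $\alpha$-stable flow is a non-degenerate $\alpha$-stable process. Hence $\alpha\le2$.

**Part 1.** Let $P$ be $\alpha$-stable with $\alpha<2$. By Lemma 3.3.3 it has characteristics $(\beta,0,\nu)$, and $\nu\neq0$. The laws $S_aP_h$ and $P_{a^{-\alpha}h}$ agree up to a translation, which tends to $0$ with $h$. Translations that tend to $0$ do not affect convergence to a Lévy measure. Dividing by $h$ therefore gives $S_a\nu=a^{-\alpha}\nu$. By Theorem 2.3.2, the pair $(\beta,\nu)$ determines $P$.

Conversely, let $\nu\ne0$ be $\alpha$-homogeneous, and let $P$ be the unique flow with characteristics $(0,0,\nu)$. The semigroup $t\mapsto S_aP_{a^\alpha t}$ has Lévy measure $\nu$ and no Gaussian part. By Lemma 3.3.3 and uniqueness, it equals $P$ up to drift. So $P$ is $\alpha$-stable.

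**Part 2.** The flows $B^{\sigma,\rho}$ are $2$-stable. Conversely, let $P$ be $2$-stable. After removing the drift and rescaling time, each particle is a standard Brownian motion. Then $\nu=0$.

The distance $D$ is a continuous strong Markov martingale with Brownian scaling. By scaling, either every $d>0$ is a trap, or $D$ is a regular diffusion on $(0,\infty)$ in natural scale. In the second case, scaling forces its speed measure to be a multiple of Lebesgue measure. In both cases $D$ is a Brownian motion with some variance $2\gamma\ge0$, absorbed at $0$. Therefore
$$h^{-1}E_{P_h}[\xi(0)\xi(x)]=1-\tfrac1{2h}E(D_h-x)^2\to1-\gamma,$$
where $D_0=x$, locally uniformly in $x>0$.

The variance of $\xi(1)+\dots+\xi(k)$ is non-negative for every $k$, which forces $\gamma\le1$. Since the marginals are Gaussian, inserting $\chi$ does not change the limit. Thus $P$ has characteristics $(0,\rho+(1-\rho)\mathbb 1_{\{0\}},0)$, with $\rho=1-\gamma$. So does $B^{1,\rho}$. They coincide by part 3 of Theorem 2.3.2, using (a) if $\rho<1$ and (b) if $\rho=1$. ∎

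### 5.4 Proof of Theorem 2.2.2

We use the classical theory of domains of attraction on $\mathbb R$ [Fel71, Chapter XVII].

**Part 1.** Call the limit $P_1$. The array $(\mu_n,1/n)$ is regular. The limit of $\xi(0)$ is $\alpha$-stable for some $\alpha$, and $a_{\lfloor nt\rfloor}/a_n\to t^{1/\alpha}$.

Put $m=\lfloor nt\rfloor$. By stationarity, $\mu_n^m$ equals $S_{a_n/a_m}(\mu_m^m)$ up to a deterministic translation. These translations converge, because the one-particle laws do. Hence $\mu_n^m$ converges to a translate of $S_{t^{-1/\alpha}}P_1$. By Theorem 2.1.2, $\mathcal F_n$ converges to a Lévy flow, and this flow is $\alpha$-stable.

Given a stable flow $P$, take $\mu=P_1$ and $a_n=n^{1/\alpha}$. For suitable $c_n$ we have $\mu_n=P_{1/n}$, so $P$ arises as a limit.

**Part 2.** Suppose that $nS_{a_n}\mu\to\nu$. Then $\xi(0)$ has balanced regularly varying tails of index $\alpha$ under $\mu$, with normalization $a_n$. So we can choose $c_n$ such that the one-particle motions converge to that of $P$. Since $c_n/a_n\to0$, we also have $n\mu_n\to\nu$. By Lemma 3.3.3, the array has the same characteristics as $P$. It converges to $P$ by Theorems 2.3.2 and 2.3.3.

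Conversely, suppose that $\mathcal F_n$ converges to $P$. Then the array is regular, $a_n\to\infty$ and $c_n/a_n\to0$. Theorem 2.1.2 gives $n\mu_n\to\nu$, and hence $nS_{a_n}\mu\to\nu$.

**Part 3.** The flow $B^{\sigma,\rho}$ is canonical, so part 1 of Theorem 2.3.3 applies. Condition (ii) there, with $\nu=0$, follows from condition (i), because a Gaussian limit forces $n\mu_n(|\xi(0)|>\epsilon)\to0$ for every $\epsilon>0$. ∎

### 5.5 Proof of Theorem 2.2.3

If $J=1$ held $\nu$-almost everywhere, then homogeneity and stationarity would make $\nu$-almost every map a translation. So the process $\eta$ in (5.1) either has jumps or is sent to $-\infty$.

By (3.1), $D$ is a non-negative martingale. Started from $d$, it therefore satisfies $\mathbb P(\sup D\ge y)\le d/y$. Thus $\eta$ is bounded above, so it drifts to $-\infty$ or is sent there. In particular $\eta$ is transient. The expected time that $D$ spends in $[1,2]$ is then bounded uniformly in the starting point. By the Markov property, this time has an exponential tail, again uniformly.

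Let $\tau_j$ be the time that $D$ spends in $[2^{-j},2^{-j+1}]$. The probability of reaching this interval is at most $2^jd$. By scaling and the strong Markov property,
$$\mathbb P(\tau_j>s)\le C\,2^jd\,\exp(-c\,2^{j\alpha}s).$$
Choose $s_j$ proportional to $2^{-j\alpha/2}$, with $\sum_{j\ge1}s_j<1$. If $D_1>0$ and $\sup D<1$, then $\tau_j>s_j$ for some $j\ge1$. Hence
$$\mathbb P(D_1>0)\le d+Cd\sum_{j\ge1}2^j\exp(-c\,2^{j\alpha/2})\le Cd .$$
By scaling, $\mathbb P(D_t>0)\le Cdt^{-1/\alpha}$. This proves coalescence.

Summing this bound over a dyadic grid shows that the mean number of distinct values of $\Phi_{0,1}$ on the grid points of $[0,1]$ is at most $1+C$. By right continuity and monotone convergence, the same bound holds for the whole of $[0,1]$. So $\Phi_{0,1}$ is a step function, with a finite mean number $c$ of steps per unit length. We have $c>0$ because $\Phi_{0,1}$ is unbounded. Stability gives $ct^{-1/\alpha}$ for general $t$. ∎

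## References

[Arr79] R. Arratia. *Coalescing Brownian motions on the line*. PhD thesis, University of Wisconsin, 1979.

[BL05] J. Bertoin and J.-F. Le Gall. Stochastic flows associated to coalescent processes II: stochastic differential equations. *Ann. Inst. H. Poincaré Probab. Statist.* 41, 2005.

[CLPZ26] G. Chen, X. Li, E. B. Procaccia and Y. Zong. A Brownian web invariance principle: localized disturbance flows and Hastings–Levitov(0). arXiv:2611.22175.

[DL12] D. A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. *Ann. Probab.* 40, 2012.

[DPL89] R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* 98, 1989.

[EK86] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[Fel71] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

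[FK85] T. Fujiwara and H. Kunita. Stochastic differential equations of jump type and Lévy processes in diffeomorphisms group. *J. Math. Kyoto Univ.* 25, 1985.

[FN06] L. R. G. Fontes and C. M. Newman. The full Brownian web as scaling limit of stochastic flows. *Stoch. Dyn.* 6, 2006.

[FS23] N. Freeman and J. M. Swart. Weaves, webs and flows. arXiv:2302.02773.

[FS25] N. Freeman and J. M. Swart. Tightness criteria for random compact sets of cadlag paths. arXiv:2501.06930.

[Har84] T. E. Harris. Coalescing and noncoalescing stochastic flows in $R_1$. *Stochastic Process. Appl.* 17, 1984.

[HL06] H. Hult and F. Lindskog. Regular variation for measures on metric spaces. *Publ. Inst. Math. (Beograd)* 80, 2006.

[HP91] I. Herbst and L. Pitt. Diffusion equation techniques in stochastic monotonicity and positive correlations. *Probab. Theory Related Fields* 87, 1991.

[Kal02] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

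[KL24] K. Khanin and L. Li. On the rate of convergence to coalescing Brownian motions. *Ann. Inst. H. Poincaré Probab. Statist.* 60, 2024.

[Lam72] J. Lamperti. Semi-stable Markov processes I. *Z. Wahrsch. Verw. Gebiete* 22, 1972.

[LM11] Z. Li and L. Mytnik. Strong solutions for stochastic differential equations with jumps. *Ann. Inst. H. Poincaré Probab. Statist.* 47, 2011.

[LR04] Y. Le Jan and O. Raimond. Flows, coalescence and noise. *Ann. Probab.* 32, 2004.

[MRV19] T. Mountford, K. Ravishankar and G. Valle. A construction of the stable web. *ALEA* 16, 2019.

[New80] C. M. Newman. Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* 74, 1980.

[NT15] J. Norris and A. Turner. Weak convergence of the localized disturbance flow to the coalescing Brownian flow. *Ann. Probab.* 43, 2015.

[Pit98] V. V. Piterbarg. Expansions and contractions of isotropic stochastic flows of homeomorphisms. *Ann. Probab.* 26, 1998.

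[Sha10] A. Shamov. On short-time asymptotics of one-dimensional Harris flows. arXiv:1010.5349.

[Tch80] A. H. Tchen. Inequalities for distributions with given marginals. *Ann. Probab.* 8, 1980.
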